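\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{mainthm}{The Main Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Skein theory from minimum cuts: cubic categories and highly supertransitive planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the consistency of several skein theories by uncrossing short cuts in planar graphs. This classifies the trivalent categories whose $4$-box space is $4$-dimensional. They exist for all parameters $(d,t)$ off three explicit curves, and their values on cyclically $5$-edge-connected graphs can be chosen freely. In particular, the two branches of the Morrison--Peters--Snyder classification which were suspected to be empty are both inhabited.

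The same method gives, at every loop value $\delta\geq 2$, nondegenerate spherical planar algebras with finite-dimensional box spaces and arbitrarily high finite supertransitivity. They are not positive definite. They show that a bound on supertransitivity cannot follow from the remaining axioms of a subfactor planar algebra.
\end{abstract}

\section{Introduction}

Choose a generator for a planar algebra, and prescribe bases for the first few box spaces. This forces skein relations, since every diagram with few boundary points must be a combination of the basis diagrams. Does anything satisfy them? This is the consistency problem of the Kuperberg program, as formulated by Morrison, Peters and Snyder in their treatment of $D_{2n}$ \cite{MPS10}. They solve it for $D_{2n}$ by giving an algorithm which evaluates closed diagrams and showing that its choices do not matter.

Experience suggests that planar algebras which start out small are rare. We look at two precise forms of this expectation.

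The first concerns \emph{trivalent categories} \cite{MPS17}. These are the nondegenerate pivotal categories $\cC$ generated by a rotationally invariant trivalent vertex, in which the spaces $\cC_m=\operatorname{Hom}(1,X^{\otimes m})$ have dimensions $1,0,1,1$ for $m=0,1,2,3$. The vertex is normalized so that a bigon equals a strand. A loop is then a number $d\neq0$, and a triangle is $t$ times the vertex. The category is \emph{cubic} if $\dim\cC_4=4$, and in that case
\begin{equation}\label{eq:allowed}
d\,(d+t-dt-2)\,(d+t+dt)\neq0
\end{equation}
by \cite[Proposition 4.16]{MPS17}. The main theorem of \cite{MPS17} lists the trivalent categories with dimensions bounded by $1,0,1,1,4,11,40$. The cubic ones are quantum $G_2$, the ABA categories and the Haagerup category $H3$. Two branches of cubic categories remain:
\[
\dim\cC_5\geq12,\qquad\text{and}\qquad \dim\cC_5=11\ \text{ with }\ \dim\cC_6\geq41 .
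\]
The caption of \cite[Figure 1]{MPS17} suggests that these ``might well be extinct''.

The second concerns supertransitivity. A planar algebra is \emph{$r$-supertransitive} if it agrees with Temperley-Lieb on boxes with at most $2r$ boundary points. The $D_{2n}$ planar algebras have unbounded supertransitivity, but their loop value $\delta$ is less than $2$. Jones asked whether subfactor planar algebras other than Temperley-Lieb can be arbitrarily supertransitive when $\delta>2$ \cite{Jones-quadratic}; see also \cite[Question 2]{AMP}. The record is $7$ \cite{BMPS}, and there are bounds for the translates of any fixed principal graph \cite{CMS}.

Call a trivalent graph on the sphere \emph{cyclically $5$-connected} if no simple closed curve meeting it at most four times separates two of its cycles, and it is not the empty graph, the theta graph or the tetrahedron. The smallest is the dodecahedron, and there are infinitely many.

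\begin{mainthm}\leavevmode
\begin{enumerate}
\item Let $(d,t)$ satisfy \eqref{eq:allowed}. Evaluation of closed diagrams is a bijection from the isomorphism classes of cubic categories with parameters $(d,t)$ to the set of all complex functions on cyclically $5$-connected graphs.
\item Both remaining branches are inhabited.
\begin{enumerate}
\item For all $(d,t)$ outside an algebraic curve there is a cubic category with $\dim\cC_5=11$ and $\dim\cC_6\geq41$.
\item For all $(d,t)$ satisfying \eqref{eq:allowed} there is a cubic category with $\dim\cC_5=\infty$.
\item If moreover $t^2=t+1$, there are cubic categories with every $\cC_m$ finite-dimensional and $\dim\cC_5$ arbitrarily large.
\end{enumerate}
\item For every $n\geq2$ and $\delta\geq2$ there is a nondegenerate spherical planar $*$-algebra with loop value $\delta$, generated by one box, with all box spaces finite-dimensional, which is $(n-1)$-supertransitive but not $n$-supertransitive.
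\end{enumerate}
\end{mainthm}

The limits of this theorem should be stated at once. Parts 1 and 2 use exactly the definitions of \cite{MPS17}, which do not require semisimplicity, and we do not claim that the new categories are semisimple. The planar algebras in part 3 are not semisimple (Proposition \ref{prop:notss}). So we do \emph{not} settle Jones's question for subfactors. We answer it with positive definiteness weakened to nondegeneracy, and Theorem \ref{thm:super} shows that in this generality there is no skein-theoretic obstruction at all.

Our evaluation algorithm cuts a closed diagram along a short curve and inserts a resolution of the identity. The work lies in comparing two short curves which cross. They divide the sphere into four quadrants, and two adjacent quadrants must again have short boundary. Almost always this gives a third curve, disjoint from both, through which they can be compared. The exceptions are the cube and a ring of four boxes, and these are settled by their symmetry.

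The ingredients have a history. Uncrossing is a standard device in the theory of minimum cuts \cite{DKL}. Passing from an invariant of closed diagrams to a nondegenerate theory is the universal construction of \cite{BHMV}, and finite-dimensionality amounts to finite rank of connection matrices in the sense of \cite{FLS}. Consistency proofs by confluence go back to Kuperberg \cite{Kup94,Kup96}; see \cite{SW,Liu,LuLiu} for later developments. Those arguments treat finitely many local relations. Here we must reduce \emph{every} diagram with few boundary points, including the infinitely many which contain no small face.

Section \ref{sec:background} sets up the diagrams, and Section \ref{sec:skein} gives the algorithm and proves consistency. Section \ref{sec:finite} proves finite-dimensionality. In Section \ref{sec:identify} we deduce the Main Theorem.

\section{Background}\label{sec:background}

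\subsection{Patches and the universal construction}

We use unshaded planar algebras over $\C$, with box spaces indexed by the number of boundary points. Fix a valence $L\geq3$ and a loop value $\delta$. In the trivalent case we write $d$ for $\delta$.

A \emph{patch} is a graph embedded in a disc, with $L$-valent vertices and some number of \emph{legs} ending on the boundary, up to isotopy fixing the boundary. Multiple edges are allowed, and so are edges from a vertex to itself. An edge joining two boundary points is a \emph{strand}. A \emph{closed diagram} is such a graph on the oriented sphere, without legs, up to orientation-preserving homeomorphism. A closed loop with no vertices is erased as soon as it appears, in exchange for a factor $\delta$.

A \emph{curve} is a simple closed curve which misses the vertices and is transverse to the edges. Its \emph{length} $|\gamma|$ is the number of points where it meets the graph. A curve in a closed diagram has two \emph{sides}, each a patch with $|\gamma|$ legs. A curve in a patch encloses a \emph{subpatch}. Conversely, two patches $a,b$ with equally many legs glue along an \emph{equator} to give $a\cup b$.

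A connected subgraph of a patch lies in a subpatch, obtained by taking a thin neighbourhood and filling in the holes. The legs of this subpatch are among the edge-ends leaving the subgraph. In particular, a cycle of length $k$ in a trivalent patch lies in a subpatch with at most $k$ legs.

Given a complex function $Z$ on closed diagrams, put $\ip ab=Z(a\cup b)$. A linear combination of patches with $m$ legs is \emph{negligible} if it pairs to zero with every patch. It remains negligible when inserted into a larger patch. Hence the quotients $\cP(Z)_m$ by the negligible elements form a planar algebra, on which the pairing is nondegenerate. Conversely, a nondegenerate spherical planar algebra with one-dimensional $0$-box space, generated by a rotationally invariant $L$-box, is $\cP(Z)$ for its own evaluation function $Z$. This applies to trivalent categories, which are spherical because $\cC_2$ is spanned by the strand.

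\subsection{Four systems of basic patches}

A \emph{system} consists of a number $K$ and, for each $m\leq K$, a finite set $\cB_m$ of \emph{basic} patches with $m$ legs. These will be our bases. We treat four systems together. In the first two $n\geq2$, and $S$ denotes the patch consisting of one vertex and its $2n$ legs.

\begin{center}
\begin{tabular}{c|c|c|l}
system & $L$ & $K$ & basic patches\\ \hline
$\mathsf{S}_n$ & $2n$ & $2n-1$ & those with no vertices\\
$\mathsf{S}_n^+$ & $2n$ & $2n$ & those with no vertices, and $S$\\
$\mathsf{T}_4$ & $3$ & $4$ & forests\\
$\mathsf{T}_5$ & $3$ & $5$ & forests, and the pentagon
\end{tabular}
\end{center}

A forest is a patch with no cycles. The square and the pentagon are the cycles of length $4$ and $5$ with one leg at each vertex. In the trivalent systems $\cB_0,\dots,\cB_5$ have $1,0,1,1,4,11$ elements.

\begin{defn}
A patch is \emph{reducible} if it has at most $K$ legs and is not basic. A reducible patch is \emph{minimal} if it has no reducible subpatch with fewer legs. A curve in a closed diagram is \emph{essential} if both its sides are reducible. A \emph{core} is a closed diagram with no essential curve.
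\end{defn}

Every reducible patch contains a minimal one. A \emph{fork} is a vertex meeting two legs.

\begin{lem}\label{lem:minimal}
In each of the four systems the following hold.
\begin{enumerate}
\item A patch with at most $K$ legs which has a reducible subpatch is reducible.
\item A minimal patch with at least one leg is connected. No minimal patch has a strand.
\item A minimal patch has more vertices than any basic patch with the same number of legs.
\item In the trivalent systems, a minimal patch with $4$ or $5$ legs has no fork. One with $4$ legs and at most $4$ vertices is the square. One with $5$ legs has at least $9$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we check that subpatches of basic patches are basic when they have at most $K$ legs. This is clear for forests and for patches without vertices. A subpatch of $S$ containing the vertex, or of the pentagon containing the cycle, cuts each of the $K$ legs. If it has only $K$ legs it is the whole patch.

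For (2), let $a$ be minimal with $m\geq1$ legs. A component without legs would lie in a reducible subpatch with no legs. If there were two or more components, each would have fewer than $m$ legs and so be basic. Basic patches with fewer than $K$ legs have no vertices in the first two systems and are forests in the last two, so $a$ would be basic. Thus $a$ is connected, and being reducible it is not a strand.

Part (3) is clear for $m=0$. In the first two systems it holds because a connected patch with $2n$ legs and one vertex is $S$.

Now let $a$ be a minimal trivalent patch with $m\geq1$ legs and $b$ bounded faces. It has $m+2b-2$ vertices and $b\geq1$, while a nonempty forest with $m$ legs has at most $m-2$ vertices. This proves (3) for $m\leq4$. By minimality $a$ has no cycle of length less than $m$. For $m=4,5$ it has no fork, since deleting a fork leaves a connected graph with the same cycles and only $m-1$ outgoing edges. If $b=1$ then $a$ has $m$ vertices, so it is an $m$-cycle with its legs. This identifies the square, and rules out $b=1$ when $m=5$.

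Finally suppose $m=5$ and $b=2$, so there are $7$ vertices. The two bounded faces are bounded by cycles of length at least $5$. These cycles share at most one edge, because a vertex in the interior of their common boundary would send its third edge into a bounded face, where it could reach no leg. This needs at least $8$ vertices. So $b\geq3$, giving (4) and the last case of (3).
\end{proof}

\section{Skein theory}\label{sec:skein}

\subsection{An evaluation algorithm}

Fix one of the four systems. \emph{Core data} is a complex function $z$ on the set of cores with $z(\emptyset)=1$. We extend it to a function $Z$ on all closed diagrams. Write $G_m$ for the Gram matrix $(\ip st)_{s,t\in\cB_m}$.

\begin{defn}[Evaluation algorithm]\label{def:algorithm}
Let $D$ be a closed diagram.
\begin{enumerate}
\item If $D$ is a core, put $Z(D)=z(D)$.
\item Otherwise choose a shortest essential curve, with length $m$ and sides $a,c$, and put
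\begin{equation}\label{eq:cut}
Z(D)=\sum_{s,t\in\cB_m}\ip as\,(G_m^{-1})_{st}\,\ip tc .
\end{equation}
\end{enumerate}
\end{defn}

In the second step both sides are minimal. Indeed, if one side had a reducible subpatch with fewer legs, the complement of that subpatch would contain the other side. By Lemma \ref{lem:minimal}(1) its boundary would be a shorter essential curve.

By Lemma \ref{lem:minimal}(3), every closed diagram on the right of \eqref{eq:cut}, including those in $G_m$, therefore has fewer vertices than $D$. So the recursion makes sense provided each $G_m$, once computed, is invertible. In that case we call $z$ \emph{admissible}. When $\cB_m$ is empty, $G_m$ counts as invertible and the sum is zero.

\subsection{Uncrossing}

\begin{lem}\label{lem:uncross}
Let $\gamma,\gamma'$ be essential curves in $D$ whose four sides are all minimal. Suppose they intersect, transversely and away from $D$. Then either some essential curve is disjoint from both, or an orientation-preserving symmetry of $D$ carries a side of $\gamma$ to a side of $\gamma'$.
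\end{lem}

\begin{proof}
Assume that no essential curve is disjoint from both.

A \emph{quadrant} is the intersection of a side of $\gamma$ with a side of $\gamma'$. Its \emph{perimeter} is the number of points of $D$ on its boundary. The graph $\gamma\cup\gamma'$ is connected, so each quadrant is a union of open discs. Shrinking them slightly gives patches whose boundaries miss $\gamma$ and $\gamma'$. If one of these were reducible, its boundary would be essential by Lemma \ref{lem:minimal}(1), since its complement contains a side of $\gamma$. Hence
\begin{equation}\label{eq:star}
\text{a quadrant of perimeter at most $K$ consists of basic patches.}
\end{equation}

Each arc of $\gamma\cup\gamma'$ borders exactly one of two opposite quadrants. So opposite quadrants have perimeters adding up to $|\gamma|+|\gamma'|$. Choose one of smaller perimeter from each opposite pair. This gives adjacent quadrants $Q_1,Q_2$, each of perimeter at most $\frac12(|\gamma|+|\gamma'|)\leq K$. Together they form a side $U$ of one of the curves, say $\gamma$. We now take the systems in turn.

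\paragraph{The system $\mathsf S_n$.}
By \eqref{eq:star} the side $U$ has no vertices, so it is basic. This is a contradiction.

\paragraph{The system $\mathsf S_n^+$.}
Since $U$ has a vertex, one of $Q_1,Q_2$ contains $S$ and has perimeter $2n$. This forces $|\gamma|=|\gamma'|=2n$, so each of the four sides has at least two vertices. By \eqref{eq:star}, both $Q_1$ and $Q_2$ then consist of a single $S$. The other two quadrants have perimeter $2n$ as well, and the same applies to them.

Let $x_1,x_2$ count the points of $D$ on $\gamma$ in the two sides of $\gamma'$, and define $y_1,y_2$ symmetrically. Then $x_i+y_j=2n=x_1+x_2$, so all four numbers equal $n$. Thus $D$ is a ring of four vertices, with $n$ parallel edges between neighbours, and each of the four sides encloses two neighbours. A rotation of the ring is the required symmetry.

\paragraph{The systems $\mathsf T_4$ and $\mathsf T_5$.}
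A union of basic patches has at most $2$ vertices if it has at most $4$ legs in total, and at most $5$ vertices if it has $5$ legs. Put $p=|\gamma|$ and $p'=|\gamma'|$. Let $e$ be the number of points of $D$ on $\gamma'$ inside $U$. Then $Q_i$ has perimeter $p_i+e$, where $p_1+p_2=p$.

If $p=5$, the two perimeters have odd sum, so one is at most $4$. Then $U$ has at most $7$ vertices, contradicting Lemma \ref{lem:minimal}(4).

So $p\leq4$. Both perimeters are then at most $4$, and $Q_1,Q_2$ are forests. As $U$ contains a cycle, $e\geq2$. From $p+2e\leq p+p'$ we get $e=2$ and $p'\geq4$.

Let $V_i$ be the side of $\gamma'$ containing $Q_i$. If $p_i\leq1$, then $Q_i$ is a forest with two or three legs, two of them on $\gamma'$. This gives a strand or a fork in $V_i$, contrary to Lemma \ref{lem:minimal}. Hence $p_1=p_2=2$ and $p=4$.

The other two quadrants now have perimeter $p'$, so \eqref{eq:star} applies to them too. If $p'=5$ then $V_1$ has at most $7$ vertices, which is impossible. So $p'=4$ and each quadrant has at most $2$ vertices. By Lemma \ref{lem:minimal}(4) all four sides are squares. Thus $D$ is the cube and each side surrounds a face. The rotations of the cube are transitive on faces.
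\end{proof}

\subsection{The relations are consistent}

\begin{thm}\label{thm:consistency}
For admissible core data, $Z$ does not depend on the choices in Definition \ref{def:algorithm}, and $\cB_m$ is a basis of $\cP(Z)_m$ for every $m\leq K$. Conversely, every function $Z$ with $Z(\emptyset)=1$ for which the $\cB_m$ are bases arises in this way from its restriction to the cores.
\end{thm}

\begin{proof}
Make one choice for each closed diagram, so that $Z$ is defined. For a patch $a$ with $m\leq K$ legs, let $\pi a$ be the unique combination of basic patches with $\ip{\pi a}{s}=\ip as$ for all $s\in\cB_m$. Then \eqref{eq:cut} reads $Z(D)=\ip{\pi a}{c}$.

Suppose a minimal patch $a$ is a side of a curve in $D$. Write $D[a]$ for the result of replacing $a$ by $\pi a$. By Lemma \ref{lem:minimal}(3) this is a combination of diagrams with fewer vertices. We claim that
\begin{equation}\label{eq:claim}
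Z(D[a])=Z(D).
\end{equation}
If the complement of $a$ is basic, this is the definition of $\pi a$. For the other case we use induction on the number of vertices of $D$, in three stages.

\paragraph{Stage 1: disjoint patches.}
Let $a,a'$ be disjoint minimal patches in $D$. Since $a'$ has no strands, it survives unchanged in each term of $D[a]$ when loops are erased. By induction $Z(D[a])=Z(D[a][a'])$. Exchanging the roles of the two patches gives $Z(D[a])=Z(D[a'])$.

\paragraph{Stage 2: disjoint curves.}
Each side of an essential curve $\gamma$ contains a minimal patch. By Stage 1, the number $Z(D[a])$ is the same for all minimal patches $a$ lying in either side. Call it $E(\gamma)$. If two essential curves are disjoint, a side of one lies inside a side of the other, so they have the same value of $E$.

\paragraph{Stage 3: crossing curves.}
Suppose $E(\gamma)\neq E(\gamma')$, with $|\gamma|+|\gamma'|$ as small as possible. All four sides are minimal. Otherwise one of the curves would be disjoint from a shorter essential curve, which could replace it by Stage 2.

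The curves intersect, by Stage 2, and we may put them in general position. Now apply Lemma \ref{lem:uncross}. An essential curve disjoint from both gives $E(\gamma)=E(\gamma')$ by Stage 2. A symmetry carrying a side $a$ of $\gamma$ to a side $a'$ of $\gamma'$ identifies $D[a]$ with $D[a']$, with the same conclusion. So $E$ is constant.

\medskip
On the curve chosen by the algorithm, $E$ takes the value $Z(D)$. If $a$ is minimal with reducible complement, its boundary is essential, and this proves \eqref{eq:claim}. It also proves independence of the choices.

By \eqref{eq:claim}, $a-\pi a$ is negligible for every minimal patch $a$. A reducible patch contains a minimal one, and replacing that by its image under $\pi$ lowers the number of vertices. Hence $\cB_m$ spans $\cP(Z)_m$. It is linearly independent because $G_m$ is invertible.

Conversely, if the $\cB_m$ are bases then the $G_m$ are invertible by nondegeneracy, and \eqref{eq:cut} holds for every curve of length at most $K$.
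\end{proof}

\subsection{The small trivalent relations}\label{sec:small}

\begin{lem}\label{lem:smallcores}
In the trivalent systems, the only cores with fewer than $20$ vertices are the empty diagram, the theta graph and the tetrahedron.
\end{lem}

\begin{proof}
These three have no two disjoint cycles, so they are cores. A nonempty core is connected and has no bridge, so its faces are bounded by cycles. If it has fewer than $20$ vertices, Euler's formula gives a face with $k\leq4$ sides. The complement of that face must be a forest. For $k=2$ and $k=3$ we get the theta graph and the tetrahedron. For $k=4$ we get a graph with two disjoint bigons or two disjoint triangles, which is not a core.
\end{proof}

Give the theta graph the value $d$ and the tetrahedron the value $td$. Then $G_2=G_3=(d)$. The set $\cB_4$ consists of two pairs of strands $u,u'$ and two trees $I,H$. Up to the order of rows and columns,
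\[
G_4=\begin{pmatrix} d^2&d&d&0\\ d&d^2&0&d\\ d&0&d&td\\ 0&d&td&d\end{pmatrix},
\qquad \det G_4=d^4(d+t+dt)(d+t-dt-2).
\]
So core data for $\mathsf T_4$ with these two values is admissible exactly when \eqref{eq:allowed} holds. In $\cP(Z)$ a bigon is then a strand and a triangle is $t$ times the vertex.

By rotational invariance the square equals $\alpha(I+H)+\beta(u+u')$ for some $\alpha,\beta$. Pairing with $u$ and with $H$ gives
\begin{equation}\label{eq:square}
\alpha+(d+1)\beta=1,\qquad (t+1)\alpha+\beta=t^2 .
\end{equation}
In particular, when $t^2=t+1$ the square is $I+H$.

\section{Finite-dimensional box spaces}\label{sec:finite}

Theorem \ref{thm:consistency} says nothing about boxes with more than $K$ legs. We now control all of them in two cases.

\begin{thm}\label{thm:finite}
Take either the system $\mathsf S_n$, or the system $\mathsf T_4$ with $t^2=t+1$. If the core data is admissible and finitely supported, then $\cP(Z)_m$ is finite-dimensional for every $m$.
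\end{thm}

Fix $m>K$. Call a patch \emph{reduced} if it has no reducible subpatch. By the proof of Theorem \ref{thm:consistency}, the reduced patches span $\cP(Z)_m$.

An arc across a patch, with its ends on the boundary between legs, divides the legs into groups of sizes $m_1$ and $m_2$. Call it a \emph{shortcut} if it meets the graph fewer than $\min(m_1,m_2)$ times. A reduced patch with no shortcut is \emph{taut}.

A taut patch has no strand, since an arc running beside the strand would be a shortcut of length $0$. In the trivalent case it also has no fork. If the two legs of a fork are adjacent, there is a shortcut of length $1$ around it. If they are not, there is one of length $0$.

Number the boundary intervals between consecutive legs. For a trivalent patch $a'$, let $H_ia'$ be the result of joining the two legs beside interval $i$ by a new edge near the boundary. We say that $H_ia'$ \emph{has a rung at $i$}. In the system $\mathsf S_n$ no patch has rungs.

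\begin{lem}\label{lem:taut}
If $a$ and $b$ are taut, then either $a\cup b$ is a core, or $a$ and $b$ have rungs at the same interval of the equator.
\end{lem}

\begin{proof}
Let $\gamma$ be an essential curve in $a\cup b$, in general position with the equator. It meets the equator, since $a$ and $b$ are reduced. So it consists of arcs in $a$, of total length $p_a$, and arcs in $b$, of total length $p_b$. Let $U$ be a side of $\gamma$ containing at most half of the $m$ points where the graph meets the equator, and let $r$ be the number it contains.

We claim that $r\leq p_a$. The arcs cut $a$ into regions whose adjacency graph is a tree. Start in any region, and cross an arc whenever more than $m/2$ legs lie beyond it. We never turn back, so we stop in a region $R$ with at most $m/2$ legs beyond each of its arcs. None of these arcs is a shortcut, so each is at least as long as the number of legs beyond it. Thus at most $p_a$ legs lie outside $R$. Since $R$ lies in one side of $\gamma$, the other side contains at most $p_a$ of the $m$ points. This proves the claim, and likewise $r\leq p_b$.

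Consequently $U\cap a$ is a union of subpatches of $a$ with $r+p_a\leq|\gamma|\leq K$ legs in total. They are all basic, and the same holds for $U\cap b$. In the system $\mathsf S_n$ this means that $U$ has no vertices, a contradiction.

In the system $\mathsf T_4$, the side $U$ contains a cycle, which must cross the equator. So $r\geq2$, and hence $r=p_a=p_b=2$. The cycle meets $U\cap a$ in a path joining two legs of $a$. As $a$ has no strand or fork, this path has at least two vertices. So $U\cap a$ is a tree with two vertices and four legs, and so is $U\cap b$. Thus $U$ is a square bisected by the equator, and its halves are the required rungs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We induct on $m$, the cases $m\leq K$ being known. Let $W\subset\cP(Z)_m$ be the span of the patches having a shortcut. Such a patch is obtained by joining two patches, each with fewer than $m$ legs, in one of finitely many ways. So $W$ is finite-dimensional.

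Choose $N$ so that $z$ vanishes on cores with more than $N$ vertices. There are finitely many taut patches with at most $N$ vertices, since all their components reach the boundary. It remains to treat the taut patches with more than $N$ vertices. We may fix the set $A$ of intervals at which they have rungs.

Let $T$ be the free vector space on these patches. For each such patch $b$ and each $i\in A$, write $b=H_ib_i$. Let $Y_i$ be the operation which merges the two legs beside interval $i$ at a new vertex. Define a linear map with finite-dimensional target by
\[
\Phi:T\to W^*\oplus\bigoplus_{i\in A}\cP(Z)_{m-1},\qquad
b\mapsto\bigl(\ip{\,\cdot\,}{b},\ (Y_ib_i)_{i\in A}\bigr).
\]
It suffices to show that every $x=\sum_b c_b\,b$ in the kernel of $\Phi$ is negligible. We prove that $\ip ax=0$ for all reduced $a$, by induction on the number of vertices of $a$.

If $a$ has a shortcut, then $a\in W$ and $\ip ax=0$. If $a$ is taut with no rung in $A$, then by Lemma \ref{lem:taut} each $a\cup b$ is a core with more than $N$ vertices, so again $\ip ax=0$. This finishes the system $\mathsf S_n$.

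Otherwise $a=H_ia'$ with $i\in A$, and $a'$ is reduced. The two rungs in $a\cup b$ form a square, which equals $I+H$. Hence $\ip ab=\ip{a'}{b}+\ip{Y_ia'}{Y_ib_i}$, and
\[
\ip ax=\ip{a'}{x}+\Bigl\langle Y_ia',\ \sum_b c_b\,Y_ib_i\Bigr\rangle .
\]
The first term vanishes by induction, and the second because $\Phi(x)=0$.
\end{proof}

\section{Identifying the planar algebras}\label{sec:identify}

\subsection{Cubic categories}

\begin{proof}[Proof of part 1 of the Main Theorem]
The cores of $\mathsf T_4$ are the empty diagram, the theta graph, the tetrahedron and the cyclically $5$-connected graphs. In a cubic category \eqref{eq:allowed} holds, so the four forests have invertible Gram matrix and form a basis of $\cC_4$. Thus the cubic categories are exactly the planar algebras $\cP(Z)$ in which $\cB_0,\dots,\cB_4$ are bases. By \S\ref{sec:small}, any values on the cyclically $5$-connected graphs give admissible core data. Now apply Theorem \ref{thm:consistency}.
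\end{proof}

\begin{proof}[Proof of part 2(a)]
Use the system $\mathsf T_5$. The entries of $G_5$ are diagrams with at most $10$ vertices. The algorithm never cuts these along a curve of length $5$, by Lemma \ref{lem:minimal}(4). By Lemma \ref{lem:smallcores} they are therefore rational functions of $d$ and $t$, computed by the relations of \S\ref{sec:small}.

We check that $\det G_5$ is not identically zero by taking $t=0$ and $d$ large. Then \eqref{eq:square} gives $\alpha=-1/d$ and $\beta=1/d$. The set $\cB_5$ consists of five patches made of a vertex and a strand, five trees, and the pentagon.

Gluing the pentagon to any of the other ten produces a triangle, after removing a bigon if necessary. So those pairings vanish. Gluing it to itself gives the pentagonal prism. Expanding one square, and noting that the cube has value $2d\beta=2$, we find that this prism has value $2\alpha+d\beta=1-2/d$.

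A vertex-and-strand patch pairs to $d^2$ with its mirror image, and to $d$ or $0$ with each of the other nine forests. A tree pairs to $d$ with its mirror image, and to $td=0$ or $t^2d=0$ with each other tree. Scale the first five patches by $d^{-1}$ and the trees by $d^{-1/2}$. The Gram matrix then tends to a permutation matrix as $d\to\infty$.

So for $(d,t)$ outside an algebraic curve, any values on the remaining cores are admissible. Theorem \ref{thm:consistency} gives trivalent categories with dimensions $1,0,1,1,4,11$. By the main theorem of \cite{MPS17}, such a category has $\dim\cC_6\geq41$ unless it is $H3$. That case occurs at only finitely many $(d,t)$, which we add to the excluded curve.
\end{proof}

\begin{proof}[Proof of parts 2(b) and 2(c)]
Let $c_0$ be the patch with $5$ legs and $15$ vertices obtained by deleting the vertices of one face of the dodecahedron. Let $c_j$ be $c_0$ surrounded by $j$ rings of five hexagons. Then $c_i\cup c_j$ has $30+10(i+j)$ vertices, and all its faces are pentagons or hexagons. It is a fullerene, and every fullerene is cyclically $5$-edge-connected \cite{Doslic}. So by part 1 we may prescribe $\ip{c_i}{c_j}=h_{i+j}$ for any sequence $(h_k)$, giving the value $0$ to all other cyclically $5$-connected graphs.

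For $h_k=1/(k+1)$ the Gram matrix of $c_0,\dots,c_N$ is a Hilbert matrix, which is invertible for every $N$. This proves 2(b).

Now take $h_N=1$ and all other $h_k=0$. That Gram matrix is again invertible, so $\dim\cC_5\geq N+1$. The core data is finitely supported, so when $t^2=t+1$ Theorem \ref{thm:finite} proves 2(c).
\end{proof}

\subsection{High supertransitivity}

Fix $\delta\geq2$, so that the Temperley-Lieb inner product is positive definite. In the system $\mathsf S_n$ the matrices $G_m$ are Temperley-Lieb Gram matrices, so all core data is admissible. The cores are the diagrams in which every curve separating two vertices has length at least $2n$. This includes the diagrams with at most one vertex.

\begin{thm}\label{thm:super}
Consider the nondegenerate spherical planar algebras with loop value $\delta$, generated by a rotationally invariant box with $2n$ strands, which are $(n-1)$-supertransitive.
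\begin{enumerate}
\item They are in bijection with the core data for $\mathsf S_n$.
\item For each of them and each $N$, there is another with finite-dimensional box spaces which has the same value on every closed diagram with at most $N$ vertices.
\end{enumerate}
\end{thm}

\begin{proof}
The first statement is Theorem \ref{thm:consistency}. For the second, change the core data to zero on all cores with more than $N$ vertices. The algorithm never increases the number of vertices, so the stated values are unchanged. Apply Theorem \ref{thm:finite}.
\end{proof}

For $k\geq2$, let $R_k=\tr(S^k)$ be the ring of $k$ vertices with $n$ parallel edges between neighbours. It is a core for $\mathsf S_n$.

\begin{proof}[Proof of part 3 of the Main Theorem]
Put $z(R_2)=1$, and let $z$ vanish on all other nonempty cores. By Theorem \ref{thm:super} and Theorem \ref{thm:finite}, the planar algebra $\cP(Z)$ is nondegenerate, spherical and $(n-1)$-supertransitive, with finite-dimensional box spaces.

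The generator $S$ is orthogonal to $\TL_{2n}$ and $\ip SS=1$. So $S\notin\TL_{2n}$, and $\cP(Z)$ is not $n$-supertransitive. The core data is real and invariant under reflection, hence so is $Z$, by the uniqueness in Theorem \ref{thm:consistency}. Reflection together with complex conjugation therefore defines a $*$-structure.
\end{proof}

\begin{rem}
These diagrams have even valence, so they can be checkerboard shaded. This gives shaded planar algebras with the same properties.
\end{rem}

\begin{prop}\label{prop:notss}
If the core data for $\mathsf S_n$ is finitely supported and $z(R_2)\neq0$, then the algebra $\cP(Z)_{2n}$ is not semisimple. In particular its inner product is not positive definite.
\end{prop}

\begin{proof}
A trace on a finite-dimensional semisimple algebra is a combination of matrix traces. So we would have $\tr(S^k)=\sum_\lambda c_\lambda\lambda^k$ for all $k\geq1$, summed over distinct nonzero numbers $\lambda$. Since $z(R_k)=0$ for large $k$, every $c_\lambda$ would vanish. This contradicts $\tr(S^2)\neq0$.
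\end{proof}

We can restore positivity up to and including the first new box space, though we then have no control over the dimensions of the later ones. The case $a=0$ below is the relation which splits the Jones-Wenzl projection at the fork of $D_{2n}$ in \cite{MPS10}, here with trivial rotational eigenvalue. Write $f^{(n)}$ for the Jones-Wenzl projection and $[n+1]$ for its trace.

\begin{prop}
For all $n\geq2$, $\delta\geq2$ and $a\in\mathbb R$, there is an $(n-1)$-supertransitive nondegenerate spherical planar $*$-algebra $\cP$ with loop value $\delta$, generated by a rotationally invariant box $S$ which is killed by every cap, such that
\[
\cP_{2n}=\TL_{2n}\oplus\C S,\qquad S^2=f^{(n)}+aS ,
\]
and the inner product on $\cP_m$ is positive definite for $m\leq2n$.
\end{prop}

\begin{proof}
Use the system $\mathsf S_n^+$. The diagrams with one vertex are cores, and so are $R_2$ and $R_3$. Put $z(R_2)=[n+1]$ and $z(R_3)=a[n+1]$, and let $z$ vanish on all other nonempty cores. Then $S$ is orthogonal to $\TL_{2n}$ and has positive norm, so $z$ is admissible. Theorem \ref{thm:consistency} gives the bases, and positivity follows. The $*$-structure is defined as before.

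A capped $S$ pairs to zero with the basis of $\cP_{2n-2}$, so it is zero. Hence the Temperley-Lieb component of $S^2$ is killed by all caps on the top and bottom, and is a multiple of $f^{(n)}$. The two coefficients are read off from $\tr(S^2)$ and $\tr(S^3)$.
\end{proof}

\end{document}
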